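\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hhh}{\hh/[\hh,\hh]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hpr}{\widehat{\mathrm{pr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Teo}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\title[Asymptotics of the Heisenberg group: a short proof]
{Asymptotic behavior of the Riemannian Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, asymptotic cone, horoboundary, subRiemannian geometry}
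\subjclass[2020]{20F69, 53C23, 53C17}

\begin{document}

\begin{abstract}
Le Donne, Nicolussi Golo and Sambusetti proved that each left-invariant
Riemannian distance $d$ on the Heisenberg group differs by $O(1/d)$ from a
strictly subRiemannian one, and that no other strictly subRiemannian distance
approaches $d$ at infinity. We give a short proof that uses no geodesics, no
isoperimetric inequality and no Fourier series. The estimate comes from adding
one circle to a planar curve, and it has the best constant for the squared
distances. Uniqueness comes from a telescoping sum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Seen from far away, a nilpotent Lie group with a left-invariant Riemannian
metric looks like a Carnot group. This is Pansu's description of the asymptotic
cone \cite{Pan83}, and it controls distances up to a sublinear error. Finer
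invariants, such as the horoboundary, are sensitive even to bounded errors.
To transfer them from the cone to the group one wants an error that tends to
zero.

Bounded errors were obtained by Burago for periodic metrics on $\R^n$
\cite{Bur92} and by Krat for word metrics on the discrete Heisenberg group
\cite{Kra01}. They can fail for other groups of step two, as Breuillard and
Le Donne showed \cite{BL13}. For the Riemannian Heisenberg group $\HH$, an error
tending to zero was obtained by Le Donne, Nicolussi Golo and Sambusetti
\cite{LNS17}. Their estimate was extended to all simply connected subRiemannian
groups of step two by Le Donne, Nalon, Nicolussi Golo and Ryoo \cite{LNNR25}.
The purpose of this note is to give a simpler proof of the main theorem of
\cite{LNS17}, which is Theorem~\ref{T2} below.

\subsection{Detailed results}
All distances on $\HH$ will be left-invariant and \emph{subRiemannian}. Such a
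distance $d$ is given by its \emph{horizontal space} $(V,g)$, where $g$ is a
scalar product on a subspace $V$ of the Lie algebra $\hh$. Either $V=\hh$, and
$d$ is \emph{Riemannian}, or $V$ is a plane complementary to $[\hh,\hh]$, and
$d$ is \emph{strictly subRiemannian}. We write $0$ for the identity,
$\pr:\hh\to\hhh$ for the quotient map, and $\hpr:=\pr\circ\exp^{-1}$.

The first theorem says when two distances differ by a bounded amount.

\begin{Teo}[{\cite[Theorem 1.1]{LNS17}}]\label{T1}
For distances $d,d'$ with horizontal spaces $(V,g)$, $(V',g')$, these
conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $d-d'$ is bounded;
\item $d(p,q)/d'(p,q)\to1$ as $d(p,q)\to\infty$;
\item for each $R>0$, the closed balls of center $0$ and radius $R$ for $d$ and
for $d'$ have the same image under $\hpr$;
\item the closed unit balls of $(V,g)$ and $(V',g')$ have the same image under
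$\pr$;
\item some scalar product on $\hhh$ makes both $\pr|_V$ and $\pr|_{V'}$
submetries, i.e., maps sending closed balls onto closed balls of equal radius.
\end{enumerate}
\end{Teo}

The main theorem says when the difference tends to zero. Let $W$ be the
orthogonal complement of $V\cap[\hh,\hh]$ in $V$. The \emph{associated metric}
$d_\infty$ is the strictly subRiemannian distance with horizontal space
$(W,g|_W)$. If $d$ is Riemannian, take an orthonormal basis $X,Y$ of $W$ and put
\[
\zeta:=\|[X,Y]\|_g,\qquad K(d):=4\pi^2/\zeta^2 .
\]
If $d$ is strictly subRiemannian, then $d_\infty=d$, and we put $K(d):=0$.

\begin{Teo}[{\cite[Theorem 1.2]{LNS17}}]\label{T2}
Two distances $d,d'$ satisfy $d_\infty=d'_\infty$ exactly when
\begin{equation}\label{eq:lim}
|d(p,q)-d'(p,q)|\to0\qquad\text{as }d(p,q)\to\infty .
\end{equation}
In that case, with $C:=\max\{K(d),K(d')\}$,
\begin{equation}\label{eq:rate}
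|d(p,q)-d'(p,q)|\le\frac{C}{d(p,q)}\qquad\text{for all }p\ne q .
\end{equation}
\end{Teo}

We shall in fact prove that $0\le d_\infty^2-d^2\le K(d)$ everywhere, and that
the value $K(d)$ is attained. As in \cite{LNS17}, the horoboundary is then
immediate.

\begin{Cor}[{\cite[Corollary 1.3]{LNS17}}]\label{C3}
The spaces $(\HH,d)$ and $(\HH,d_\infty)$ have the same horoboundary, a closed
$2$-disk.
\end{Cor}

Let us compare our argument with the earlier ones. The proof of \eqref{eq:rate}
in \cite{LNS17} starts from the Riemannian and subRiemannian geodesics and from
bounds on how long they minimize. It then performs a surgery, in two cases, on
an arc of a circle.

The simplest earlier proof that we know is the one in \cite{LNNR25}, and we
borrow its scheme: work with energy, and show that $d_\infty^2$ is Lipschitz in
the vertical direction. There the Lipschitz bound is obtained by adding to a
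curve a trigonometric polynomial whose cross terms with the curve vanish, both
in the energy and in the area \cite[Lemma 3.1]{LNNR25}. On $\HH$ this takes
three Fourier modes. Their complex coefficients solve a system of two linear
equations and one quadratic equation, built from integrals along the curve.

Our observation is that the cross terms need not vanish. For one circle,
positioned by looking only at the endpoint of the curve, they are
\emph{proportional}, and one integration by parts shows it
(Lemma~\ref{L:circle}). The circle and the quantity ``energy minus $4\pi$ times
area'' are familiar from Hurwitz's proof of the isoperimetric inequality
\cite{Hur01}, which Haj{\l}asz and Zimmerman applied to Heisenberg geodesics
\cite{HZ15}. Here only the elementary computation behind the equality case is
needed.

The implication from \eqref{eq:lim} to $d_\infty=d'_\infty$ is not among the
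main results of \cite{LNNR25}. In \cite[Section 3.2]{LNS17} it is derived from
the solution of Dido's problem and asymptotic estimates for arcs close to a
half circle. We replace this by the identity \eqref{eq:average}, which uses
only dilations.

Section~\ref{S:prel} expresses the distances through planar curves and proves
the circle lemma. Section~\ref{S:strict} treats pairs of strictly subRiemannian
metrics. Section~\ref{S:riem} compares $d$ with $d_\infty$ and ends with the
proofs of the two theorems, which rely on no cited result.
Section~\ref{S:horo} contains the proof of Corollary~\ref{C3}.

\section{Preliminaries}\label{S:prel}

\subsection{Definitions}
Let $\omega$ be the left-invariant Maurer--Cartan form of $\HH$. A curve
$\gamma$ is \emph{horizontal} if $\omega(\gamma')\in V$ almost everywhere, and
$d(p,q)$ is the infimum of the lengths $\int\|\omega(\gamma')\|_g$ of horizontal
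curves joining $p$ to $q$. By the Cauchy--Schwarz inequality and
reparametrization at constant speed, $d(p,q)^2$ is the infimum of the energies
$\int_0^1\|\omega(\gamma')\|_g^2\dd t$ of such curves, taken Lipschitz on
$[0,1]$. By left-invariance it is always enough to study distances from $0$.

The map $\pr|_W$ is an isomorphism onto $\hhh$. The \emph{quotient norm}
$\|\cdot\|_d$ on $\hhh$ is the Euclidean norm that makes it an isometry.
It is the same for $d$ and for $d_\infty$.

An orthonormal basis $X,Y$ of $W$, together with $Z:=[X,Y]$, gives
\emph{adapted coordinates}
\[
(w,z):=\exp(xX+yY+zZ),\qquad w=x+iy\in\C,\quad z\in\R .
\]
Write $\ip{u}{v}:=\operatorname{Re}(u\bar v)$, so that
$\ip{iu}{v}=-\ip{u}{iv}$. The group law is
\[
(w,z)(w',z')=\bigl(w+w',\,z+z'+\tfrac12\ip{iw}{w'}\bigr),
\]
and $\|\hpr(w,z)\|_d=|w|$.

\subsection{SubRiemannian metrics and planar curves}
Let $\Gamma_w$ be the set of Lipschitz curves $\rho:[0,1]\to\C$ from $0$ to $w$.
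The \emph{energy} and the \emph{balayage area} of $\rho$ are
\[
E(\rho):=\int_0^1|\rho'|^2\dd t,\qquad
A(\rho):=\frac12\int_0^1\ip{i\rho}{\rho'}\dd t .
\]
For a Lipschitz curve $\gamma=(\rho,h)$ in $\HH$, the group law gives
\[
\omega(\gamma')=(\operatorname{Re}\rho')X+(\operatorname{Im}\rho')Y+vZ,
\qquad v=h'-\tfrac12\ip{i\rho}{\rho'} .
\]
So Lipschitz curves from $0$ to $(w,z)$ correspond to pairs
$(\rho,v)\in\Gamma_w\times L^\infty([0,1])$ with $\int_0^1v=z-A(\rho)$.
The curves that are horizontal for $d_\infty$ are those with $v=0$. Hence
$d_\infty(0,(w,z))=N(w,z)$, where
\begin{equation}\label{eq:N}
N(w,z)^2:=\inf\{E(\rho):\rho\in\Gamma_w,\ A(\rho)=z\}.
\end{equation}
The function $N$ on $\C\times\R$ does not depend on the metric. Scaling the
curves shows that
\begin{equation}\label{eq:hom}
N(nw,n^2z)=nN(w,z)\qquad(n>0).
\end{equation}

If $d$ is Riemannian, the energy of $\gamma$ is $E(\rho)+\zeta^2\int_0^1v^2$.
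Among functions $v$ with a given integral, the constant one makes this least.
Therefore
\begin{equation}\label{eq:R}
d(0,(w,z))^2=\inf\bigl\{E(\rho)+\zeta^2\,(z-A(\rho))^2:\rho\in\Gamma_w\bigr\}.
\end{equation}

Every $\rho\in\Gamma_w$ has $E(\rho)\ge|w|^2$, and the segment $t\mapsto tw$ has
energy $|w|^2$ and area $0$. So for both kinds of distance
\begin{equation}\label{eq:proj}
d(0,p)\ge\|\hpr(p)\|_d,\qquad\text{with equality for }p\in\exp W .
\end{equation}
The next fact is standard; see \cite{BL13} and \cite[Proposition 2.2]{LNS17}.

\begin{Lem}\label{L:norm}
If $d/d'\to1$ as $d\to\infty$, then $\|\cdot\|_d=\|\cdot\|_{d'}$.
\end{Lem}

\begin{proof}
Lift a nonzero $u\in\hhh$ to $U\in W$ and to $U'\in W'$. By \eqref{eq:proj}, for
$t>0$,
\[
\frac{d(0,\exp tU)}{d'(0,\exp tU)}\le\frac{\|u\|_d}{\|u\|_{d'}}
\le\frac{d(0,\exp tU')}{d'(0,\exp tU')} .
\]
The outer numerators are at least $t\|u\|_d$, so the outer ratios tend to $1$
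as $t\to\infty$.
\end{proof}

\subsection{Changing the balayage area}

\begin{Lem}[Adding a circle]\label{L:circle}
For every $\rho\in\Gamma_w$ and $s\in\R$ there is $\rho_*\in\Gamma_w$ with
\[
A(\rho_*)=A(\rho)+s,\qquad E(\rho_*)=E(\rho)+4\pi|s| .
\]
\end{Lem}

\begin{proof}
Complex conjugation preserves $E$ and changes the sign of $A$, so we may assume
$s\ge0$. Choose $a\in\C$ with $|a|=1$ and $w\in\R a$, and consider the unit
circle
\[
\sigma(t):=a(e^{2\pi it}-1).
\]
It satisfies $\sigma(0)=\sigma(1)=0$, $A(\sigma)=\pi$, $E(\sigma)=4\pi^2$ and
$\sigma'=2\pi(i\sigma+ia)$. Put $b:=\int_0^1\ip{i\sigma}{\rho'}\dd t$. Then
\[
\int_0^1\ip{i\rho}{\sigma'}\dd t=b,\qquad
\int_0^1\ip{\sigma'}{\rho'}\dd t=2\pi b+2\pi\ip{ia}{w}=2\pi b ,
\]
the first equality being an integration by parts. So, for $\lambda\in\R$, the
curve $\rho+\lambda\sigma\in\Gamma_w$ has
\begin{align*}
A(\rho+\lambda\sigma)&=A(\rho)+(b\lambda+\pi\lambda^2),\\
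E(\rho+\lambda\sigma)&=E(\rho)+4\pi\,(b\lambda+\pi\lambda^2).
\end{align*}
Since $s\ge0$, the equation $b\lambda+\pi\lambda^2=s$ has a real root.
\end{proof}

\section{Comparison between strictly subRiemannian metrics}\label{S:strict}

\begin{Prop}\label{P:strict}
Let $d,d'$ be strictly subRiemannian and have the same quotient norm. Put
$f(p):=d'(0,p)-d(0,p)$.
\begin{enumerate}[label=(\roman*)]
\item The function $f$ is bounded.
\item If $f(p)\to0$ as $\hpr(p)\to\infty$, then $d=d'$.
\end{enumerate}
\end{Prop}

\begin{proof}
Use coordinates adapted to $d$, given by $X,Y,Z$. The vectors of $V'$ with the
same projections as $X$ and $Y$ have the form $X'=X+\alpha Z$ and
$Y'=Y+\beta Z$. They are orthonormal, because the quotient norms agree, and
$[X',Y']=Z$. In the coordinates given by $X',Y',Z$, the point $(w,z)$ becomes
$(w,z-\ell(w))$, where $\ell(x+iy):=\alpha x+\beta y$. Thus
\[
f(w,z)=N(w,z-\ell(w))-N(w,z).
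\]
In particular $f(0,z)=0$, and we may assume $w\ne0$.

(i) By Lemma~\ref{L:circle} and \eqref{eq:N}, the function $N(w,\cdot)^2$ is
$4\pi$-Lipschitz. Since $N(w,\cdot)\ge|w|$, we get
\[
|f(w,z)|\le\frac{4\pi|\ell(w)|}{2|w|}\le2\pi\sqrt{\alpha^2+\beta^2}.
\]

(ii) For every integer $n\ge1$,
\begin{equation}\label{eq:average}
f(w,z)=\frac1n\sum_{k=0}^{n-1}f\bigl(nw,\;n^2z-kn\,\ell(w)\bigr).
\end{equation}
Indeed, the sum telescopes to $N(nw,n^2z-n^2\ell(w))-N(nw,n^2z)$, which is
$nf(w,z)$ by \eqref{eq:hom}. Hence $|f(w,z)|\le\sup_{t\in\R}|f(nw,t)|$, and the
right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{Rem}
In case (ii) the horizontal spaces also coincide. The function $N(w,\cdot)$ is
then invariant under translation by $\ell(w)$. On the other hand
$N(w,z)^2\ge2|z|$, because
$2|A(\rho)|\le\max|\rho|\cdot\int_0^1|\rho'|\le E(\rho)$. So $\ell=0$.
\end{Rem}

\section{Comparison between Riemannian and strictly subRiemannian metrics}
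\label{S:riem}

\begin{Prop}\label{P:riem}
Every distance $d$ satisfies $0\le d_\infty^2-d^2\le K(d)$ on $\HH\times\HH$.
\end{Prop}

\begin{proof}
We may assume that $d$ is Riemannian. Comparing \eqref{eq:N} with \eqref{eq:R}
gives $d\le d_\infty$. Now fix $(w,z)$, take any $\rho\in\Gamma_w$, and put
$s:=z-A(\rho)$. By Lemma~\ref{L:circle} and the inequality
$(\zeta|s|-2\pi/\zeta)^2\ge0$,
\[
N(w,z)^2\le E(\rho)+4\pi|s|\le E(\rho)+\zeta^2s^2+\frac{4\pi^2}{\zeta^2}.
\]
Take the infimum over $\rho$ and use \eqref{eq:R}.
\end{proof}

\begin{Rem}
The constant $K(d)$ is attained. Let $d$ be Riemannian and let $p=(0,z)$ with
$z\ge2\pi/\zeta^2$. Testing \eqref{eq:R} on a circle of area $z-2\pi/\zeta^2$,
run at constant speed, gives $d(0,p)^2\le4\pi z-K(d)$. The isoperimetric
inequality, which says that $E\ge4\pi|A|$ on $\Gamma_0$ (see
\cite[Section 2]{HZ15}), gives $d_\infty(0,p)^2\ge4\pi z$. So
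$d_\infty(0,p)^2-d(0,p)^2=K(d)$, and
\[
d_\infty(0,p)-d(0,p)\sim\frac{2\pi^2}{\zeta^2\,d(0,p)}\qquad(z\to\infty).
\]
Thus the order $1/d$ in \eqref{eq:rate} is optimal, as was shown on the same
points in \cite[Remark 4.2]{LNS17}. This remark is not used in the proofs.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{T1}]
The map $\pr$ sends the closed ball of radius $R$ about the origin of $(V,g)$
onto the corresponding ball of $\|\cdot\|_d$, since its kernel in $V$ is
orthogonal to $W$. By \eqref{eq:proj}, $\hpr$ does the same to the closed
$d$-ball of radius $R$ about $0$. So each of (c), (d), (e) says that
$\|\cdot\|_d=\|\cdot\|_{d'}$.

Clearly (a) implies (b), and (b) gives equal quotient norms by
Lemma~\ref{L:norm}. Finally, suppose that the quotient norms are equal. Then
$d_\infty-d'_\infty$ is bounded by Proposition~\ref{P:strict}(i). By
Proposition~\ref{P:riem} we have $0\le d_\infty-d\le\sqrt{K(d)}$, and likewise
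for $d'$. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $d_\infty=d'_\infty$. By Proposition~\ref{P:riem}, both $d^2$ and
$(d')^2$ lie between $d_\infty^2-C$ and $d_\infty^2$. So
$d\,|d-d'|\le|d^2-(d')^2|\le C$. This is \eqref{eq:rate}, and it implies
\eqref{eq:lim}.

Conversely, assume \eqref{eq:lim}. By Lemma~\ref{L:norm}, the distances
$d,d',d_\infty,d'_\infty$ all have the same quotient norm. At the pair $(0,p)$,
with $p\neq0$, Proposition~\ref{P:riem} gives
\[
|d_\infty-d'_\infty|\le\frac{K(d)}{d}+|d-d'|+\frac{K(d')}{d'} .
\]
As $\hpr(p)\to\infty$, both $d(0,p)$ and $d'(0,p)$ tend to infinity by
\eqref{eq:proj}, so the right-hand side tends to $0$. By
Proposition~\ref{P:strict}(ii), $d_\infty=d'_\infty$.
\end{proof}

\section{The horoboundary}\label{S:horo}

The \emph{horoboundary} of $(\HH,d)$ is the set of locally uniform limits of
functions $d(p_n,\cdot)-d(p_n,0)$, where $p_n$ leaves every compact set. It
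carries the topology of locally uniform convergence. The following deduction is
that of \cite[Section 5]{LNS17}.

\begin{proof}[Proof of Corollary~\ref{C3}]
If $p_n$ leaves every compact set, then $d(p_n,\cdot)\to\infty$ locally
uniformly. By \eqref{eq:rate}, $d(p_n,\cdot)-d_\infty(p_n,\cdot)\to0$ locally
uniformly, so $d$ and $d_\infty$ produce the same limits. Klein and Nicas
\cite{KN10} proved that the horoboundary of the strictly subRiemannian
Heisenberg group is homeomorphic to a closed $2$-disk.
\end{proof}

\subsection*{Concluding remarks}
Lemma~\ref{L:circle} exploits the fact that there is only one area to correct.
It does not replace \cite[Lemma 3.1]{LNNR25} for groups whose commutator
subgroup has higher dimension. The identity \eqref{eq:average} has no such
restriction: in any simply connected group of step two it holds as written,
with $\ell$ a linear map from $W$ to the derived algebra.

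\begin{thebibliography}{LNNR25}

\bibitem[BL13]{BL13}
E.~Breuillard and E.~Le Donne,
\emph{On the rate of convergence to the asymptotic cone for nilpotent groups
and subFinsler geometry},
Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19220--19226.

\bibitem[Bur92]{Bur92}
D.~Burago,
\emph{Periodic metrics},
Adv. Soviet Math. \textbf{9}, Amer. Math. Soc., 1992, 205--210.

\bibitem[HZ15]{HZ15}
P.~Haj{\l}asz and S.~Zimmerman,
\emph{Geodesics in the Heisenberg group},
Anal. Geom. Metr. Spaces \textbf{3} (2015), 325--337; arXiv:1412.1797.

\bibitem[Hur01]{Hur01}
A.~Hurwitz,
\emph{Sur le probl\`eme des isop\'erim\`etres},
C. R. Acad. Sci. Paris \textbf{132} (1901), 401--403.

\bibitem[KN10]{KN10}
T.~Klein and A.~Nicas,
\emph{The horofunction boundary of the Heisenberg group: the
Carnot--Carath\'eodory metric},
Conform. Geom. Dyn. \textbf{14} (2010), 269--295.

\bibitem[Kra01]{Kra01}
S.~A.~Krat,
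\emph{On pairs of metrics invariant under a cocompact action of a group},
Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001), 79--86.

\bibitem[LNNR25]{LNNR25}
E.~Le Donne, L.~Nalon, S.~Nicolussi Golo and S.-Y.~Ryoo,
\emph{Asymptotics of Riemannian Lie groups with nilpotency step 2},
arXiv:2503.00560 (2025).

\bibitem[LNS17]{LNS17}
E.~Le Donne, S.~Nicolussi Golo and A.~Sambusetti,
\emph{Asymptotic behavior of the Riemannian Heisenberg group and its
horoboundary},
Ann. Mat. Pura Appl. (4) \textbf{196} (2017), 1251--1272.
Statement numbers refer to the version of September 2015, arXiv:1509.00288.

\bibitem[Pan83]{Pan83}
P.~Pansu,
\emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les
nilvari\'et\'es},
Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\end{thebibliography}

\end{document}
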